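# Adiabatic growth of a fractional quantum Hall fluid from a Bose-Einstein condensate with a size-independent gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an adiabatic protocol that grows the bosonic Laughlin state of $N_t$ atoms from an empty trap, and prove that its gap is bounded below independently of $N_t$. In each cycle, a Raman dark state inserts two flux quanta, and an atom drawn coherently from a Bose-Einstein condensate fills the resulting hole. Within the lowest Landau level, an infidelity $\epsilon$ is reached in a time $O[N_t\ln^2(N_t/\epsilon)]$. This is optimal, up to the logarithms, for pumping through the central orbital at bounded amplitude and energy. We also prove that single-ramp pumping, recently proposed and simulated for up to eight atoms, has a minimum gap $O(N_t^{-1/6})$ at bounded drive parameters. Our only external many-body input is the recently established gap of the static contact interaction.

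*Introduction –* Laughlin states [1] are the simplest fractional quantum Hall (FQH) fluids with anyonic excitations. With atoms and photons, they have been realized for only a few particles [2]. Number-conserving ramps that start from an easily cooled state cross a phase transition, so their gap closes as the sample grows [3].

Letting the particle number vary offers a way around this transition. Tabarelli de Fatis *et al.* [4] pump the whole fluid out of a Bose-Einstein condensate (BEC) in a single ramp. Their simulations, up to $N_t=8$, suggest that the pump can hold a sizable gap open in large samples. Earlier, Grusdt *et al.* [5] proposed alternating flux insertion with the addition of single particles, and Ivanov *et al.* [6] proposed a Raman implementation. The error estimate for these growth schemes assumes a size-independent gap and gives a time $T\sim N_t^{3/2}\epsilon^{-1/2}$. To our knowledge, no path from the vacuum to the planar Laughlin state has been shown to stay uniformly gapped.

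The gap of the static Laughlin Hamiltonians was established recently, for fermions [7] and for bosons [8]. For fermions, it is also known to survive deformations that change the orbital norms by a few percent [9]. This does not cover flux insertion, which changes their ratios without bound.

*Proposal –* We adopt the two-step cycle of Refs. [5,6], implemented so that flux insertion follows exact zero-energy states and refilling reduces, at leading order, to a two-level problem. Our contribution is the proof that the whole path is uniformly gapped, and the resulting bound on the time.

The fluid has two strongly interacting internal states $\uparrow,\downarrow$. They are coupled by a Raman pair whose Laguerre-Gauss beam carries two units of angular momentum, whatever the value of $N_t$. A point-like plug potential acts on the two innermost orbitals. A tight isotropic dimple at the center, which we call the donor, holds at most one atom and is loaded coherently from the BEC [10].

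*Theoretical modeling –* As in Ref. [4], we work in the lowest Landau level (LLL) of a harmonic trap, seen from the frame rotating at the trap frequency. We set $\hbar=1$ and measure energies in units of $U=g/(4\pi l_B^2)$, where $g$ is the contact coupling and $l_B$ the magnetic length. The orbitals $z^me^{-|z|^2/2}/\sqrt{m!}$ are orthonormal for the measure $d^2z/\pi$, with annihilators $\hat a_m$ and occupations $\hat n_m$. For one internal state, the Hamiltonian is

$$
\hat H=\int\frac{d^2z}{\pi}\,\hat\Psi^{\dagger2}\hat\Psi^2=\sum_{M\ge0}\hat B_M^\dagger\hat B_M,\qquad
\hat B_M=\frac1{\sqrt2}\sum_{m=0}^M p_{Mm}^{1/2}\,\hat a_m\hat a_{M-m},\tag{1}
$$

with $p_{Mm}=2^{-M}\binom Mm$. Its zero modes are the symmetric polynomials divisible by $\prod_{i<j}(z_i-z_j)^2$. For $N$ atoms, the unique one of lowest angular momentum, $L_N=N(N-1)$, is the Laughlin state $\psi_N$. We use the following result of Seidel and Tang.

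**Static gap** ([8], Eq. (29), proved in the archived material cited there). *For every particle number and angular momentum, each nonzero eigenvalue of $\hat H$ is at least $\gamma_0=3/250$.*

Only the positivity of $\gamma_0$ will matter.

A far-detuned Raman pair, including its light shifts, adds a term $\int d^2z\,\Omega_R(|z|)\hat D^\dagger\hat D$ with $\Omega_R>0$ and $\hat D=\hat\Psi_\downarrow-\lambda z^q\hat\Psi_\uparrow$ [11]. Here $\lambda\ge0$ is the ratio of the two beam amplitudes and $q$ is the transferred angular momentum. The normalized dark orbitals are

$$
e^{-f(m)}\big(|{\uparrow}\rangle+\lambda z^q|{\downarrow}\rangle\big)\frac{z^me^{-|z|^2/2}}{\sqrt{m!}},\qquad f(x)=\tfrac12\ln[1+\lambda^2k(x)],\tag{2}
$$

with $k(x)=(x+1)\cdots(x+q)$. The $\downarrow$ orbitals with $m<q$ are orthogonal to them and are lifted by the plug.

We project on this dark band, and relax the projection in the Appendix. For spin-independent interactions, and with $\hat d_m$ annihilating the orbital (2), we obtain

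$$
\hat H_\lambda=\int\frac{d^2z}{\pi}\,\hat\Psi_\lambda^{\dagger2}\hat\Psi_\lambda^2,\qquad
\hat\Psi_\lambda=\sqrt{1+\lambda^2|z|^{2q}}\;e^{-|z|^2/2}\sum_m\frac{e^{-f(m)}z^m}{\sqrt{m!}}\,\hat d_m.\tag{3}
$$

The orbitals (2) have no Berry connection with respect to $\lambda$, so $\hat H_\lambda$ alone generates the dynamics. At $\lambda=0$ it equals $\hat H$. At $\lambda=\infty$ it is $\hat H$ restricted to states with the orbitals $m<q$ empty.

*Adiabatic evolution –* The cycle that turns $\psi_N$ into $\psi_{N+1}$ consists of three ramps.

First, the donor is loaded. With $\hat b$ its hard-core annihilator, the BEC pump gives

$$
\hat H_{\rm load}=(1-2x)\,\hat b^\dagger\hat b+x(1-x)(\hat b+\hat b^\dagger),\tag{4}
$$

and $x$ goes from 0 to 1. The gap is at least $1/2$.

Second, with $q=2$, the ratio $\lambda$ goes from 0 to $\infty$. The quantity $\sum_m m\,\hat d_m^\dagger\hat d_m=L_N$ is conserved. The only zero mode with this value is the skyrmion state [12]

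$$
\psi_N(z_1,\dots,z_N)\prod_i\big(|{\uparrow}\rangle_i+\lambda z_i^q|{\downarrow}\rangle_i\big).\tag{5}
$$

It ends as the normalized state $\chi_N\propto\psi_N\prod_iz_i^2$, with all atoms in $\downarrow$ and angular momentum $L_{N+1}$.

Third, the Raman beams are turned off and the hole is filled under $\hat H_{\rm fill}=\hat H+\eta\hat W$, where

$$
\hat W=\frac{2(1-x)}{v}(\hat n_0+\hat n_1)+\hat b^\dagger\hat b+x(1-x)(\hat a_0^\dagger\hat b+\hat b^\dagger\hat a_0).\tag{6}
$$

Again $x$ goes from 0 to 1. The constants $v$ and $\eta$ do not depend on $N$ and are fixed in the Appendix. The next cycle exchanges the roles of $\uparrow$ and $\downarrow$.

Between ramps, we change only terms of which the followed state is an exact eigenvector, so these changes can be sudden. They do not close the gap. The donor energy is changed while its occupation is conserved, and a plug stronger than that in Eq. (6) only raises the excited levels.

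We use the profiles $\lambda=e^s$ and $x=1/(1+e^{-s})$, with $s=t/\tau$ running over $[-s_*,s_*]$. The remaining intervals $|s|>s_*$ are each covered in unit time.

*Analytical results –* In what follows, $c$ and $C$ denote positive constants that may change from line to line. They never depend on the particle number, the angular momentum, $\lambda$ or $\epsilon$.

**Theorem 1.** *Let $N_t\ge1$ and $0<\epsilon<1$, and apply $N_t$ cycles to the vacuum.*

*(i) At all times, the followed state is the nondegenerate ground state in its sector of the conserved quantities, with a gap of at least $cU$.*

*(ii) For $\tau=s_*=C\ln(2N_t/\epsilon)$, the fidelity with $\psi_{N_t}$ is at least $1-\epsilon$, and the total time is*

$$
T\le \frac{C}{U}\,N_t\ln^2(2N_t/\epsilon).\tag{7}
$$

The proof, given in the Appendix, treats the outer and inner parts of the cloud separately. The Raman texture distorts a colliding pair of angular momentum $M$ only by a relative amount $1/M$. The outer orbitals therefore give a small perturbation, however many of them are occupied. The inner orbitals are strongly distorted, but they hold a bounded number of atoms at low energy. The resulting gap of $\hat H_\infty$ also bounds the refilling matrix element from below.

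The theorem does not require an infinitely strong Raman coupling. If the non-dark orbitals cost at least $\Delta_R$, the gap is at least $c\min(U,\Delta_R)$. With a counterdiabatic Raman term and equal light shifts, Eq. (7) holds for $\Delta_R=CU\ln(2N_t/\epsilon)$.

Equation (7) is nearly optimal for this type of injection. A pump of amplitude at most $F_*$ acting on the central orbital gives $|d\langle\hat N\rangle/dt|\le2F_*\langle\hat n_0\rangle^{1/2}$. Moreover, $\hat n_0\le1+\hat B_0^\dagger\hat B_0\le1+\hat H$. If the interaction energy stays below $E_*$, then $T\ge N_t/(2F_*\sqrt{1+E_*})$.

A single ramp with bounded parameters cannot have property (i). The Hamiltonian of Ref. [4] has the form

$$
\hat H_c-\Delta\hat N+F(\hat a_l+\hat a_l^\dagger),\tag{8}
$$

where $\hat H_c$ contains the interaction and the trap, and conserves $\hat N$.

**Theorem 2.** *Consider Eq. (8) in the sector reached from the vacuum, truncated at any maximum particle number. Suppose that a piecewise smooth ramp takes the ground state from $\langle\hat N\rangle=0$ to $N_t$ with a gap of at least $\gamma$. Let $|F|\le F_*$, and let $\mathcal V_\Delta$ and $\mathcal V_F$ be the total variations of $\Delta$ and $F$. Then, for any $\hat H_c$,*

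$$
\gamma\le\max\Big\{2(F_*\mathcal V_\Delta)^{1/2}N_t^{-1/4},\;(96F_*\mathcal V_F^2)^{1/3}N_t^{-1/6}\Big\}.\tag{9}
$$

This is compatible with the simulations of Ref. [4] at $N_t\le8$. It shows that their gap must eventually close at fixed ramp parameters, even with an anharmonic trap.

*Quasi-hole state –* Our analysis of flux insertion holds for every fixed $q$. One further Raman ramp therefore converts $\psi_{N_t}$ into $\psi_{N_t}\prod_iz_i^q$, with $q$ quasi-holes at the center. The gap is again independent of $N_t$, and the additional time is $O[\ln^2(N_t/\epsilon)]$.

*Conclusions –* We have shown that a Laughlin fluid of any size can be pumped out of a BEC along a uniformly gapped path, in nearly linear time. Compared with Ref. [4], the price is a second strongly interacting state, a plug and a donor. We have not evaluated the constants, so the result does not say at which $N_t$ this protocol overtakes the single ramp. Atom losses, Landau-level mixing and broken rotational symmetry remain to be included.

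## Appendix

### Hamiltonian in the dark basis

We identify $\hat d_m$ with $\hat a_m$, so that all the $\hat H_\lambda$ act on one Fock space. Its sectors of fixed $N$ and $L$ are finite dimensional. For a function $h$ on $[0,\infty)$, set $\hat h=\sum_mh(m)\hat n_m$ and

$$
\hat B_M[h]=\frac1{\sqrt2}\sum_mp_{Mm}^{1/2}\,e^{-\varphi_{Mm}}\hat a_m\hat a_{M-m}
=e^{2h(M/2)}\,e^{\hat h}\hat B_Me^{-\hat h},\tag{10}
$$

where $\varphi_{Mm}=h(m)+h(M-m)-2h(M/2)$. Integrating Eq. (3) gives $\hat H_\lambda=\sum_Mw_M\hat A_M^\dagger\hat A_M$, with $\hat A_M=\hat B_M[f]$ and

$$
w_M=\frac{2^{M+1}}{M!}\int_0^\infty dy\;y^Me^{-2y}\left[\frac{1+\lambda^2y^q}{1+\lambda^2k(M/2)}\right]^2 .
$$

Additive constants in $f$ drop out, so we take $f=\frac12\ln k$ at $\lambda=\infty$. The averages of $y^q$ and $y^{2q}$ in this integral are comparable to $(M+1)^q$ and $(M+1)^{2q}$. Together with direct differentiation of $f$, this gives, for all $\lambda\in[0,\infty]$,

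$$
c\le w_M\le C,\qquad |f'(x)|\le\frac C{x+1},\qquad|f''(x)|\le\frac C{(x+1)^2}.\tag{11}
$$

The upper bounds hold in modulus for complex $\lambda=e^s$ with $|\mathrm{Im}\,s|\le\pi/4$, because then $|1+\lambda^2k|\ge(1+|\lambda|^2k)/\sqrt2$.

Boldface denotes the whole family of pair operators, so that $\|\mathbf B\Phi\|^2=\sum_M\|\hat B_M\Phi\|^2$.

### Bounds on the density and on pair operators

Group the orbitals into rings, and define for $\mu\ge1$

$$
\hat N_j=\sum_{j^2\le m<(j+1)^2}\hat n_m,\qquad \hat G_\mu=\sum_{j\ge0}\frac{\hat N_j^2}{(\mu+j^2)^2}.
$$

In Lemmas 1 and 2, the constants do not depend on $\mu$.

**Lemma 1.** *For every $\lambda$, $\;\hat G_\mu\le C\mu^{-1/2}(1+\hat H_\lambda)$.*

*Proof.* Let $\hat\rho=\hat\Psi_\lambda^\dagger\hat\Psi_\lambda$ and $\hat e=\hat\Psi_\lambda^{\dagger2}\hat\Psi_\lambda^2$, at the same point. The dark band is a subspace of the two-component LLL, so $[\hat\Psi_\lambda,\hat\Psi_\lambda^\dagger]\le1$. Hence $\hat\rho^2\le\hat e+\hat\rho\le\hat e+(\hat\rho^2+1)/2$, that is,

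$$
\hat\rho^2\le2\hat e+1.\tag{12}
$$

The annulus $I_j=\{j\le|z|<j+1\}$ has measure $2j+1$. The density of dark orbital $m$ is a mixture of those of the LLL orbitals $m$ and $m+q$. By Stirling's formula, it has weight at least $c$ in $I_j$ when $j^2\le m<(j+1)^2$. Thus $\hat N_j\le C\int_{I_j}\hat\rho$, where both sides are diagonal in the occupations. Squaring, and using the Cauchy-Schwarz inequality and Eq. (12),

$$
\hat N_j^2\le C(j+1)^2+C(j+1)\int_{I_j}\hat e .
$$

Divide by $(\mu+j^2)^2$ and sum over $j$. ∎

**Lemma 2.** *If $|h'(x)|\le C/(x+\mu)$ and $h'$ is Lipschitz with $|h''(x)|\le C/(x+\mu)^2$, then*

$$
\|(\mathbf B[h]-\mathbf B)\Phi\|^2\le C\langle\Phi|\hat G_\mu|\Phi\rangle .
$$

*Proof.* Put $t=m-M/2$ and $\omega=1+t^2/(M+1)$. For $|t|\le M/4$, Taylor's formula gives $|e^{-\varphi}-1|\le Ct^2/(M+\mu)^2$.

For $|t|>M/4$, the bound on $h'$ gives $|\varphi|\le C\ln(1+M/\mu)$, so $|e^{-\varphi}-1|\le C(1+M)^C/\mu$. These terms have total binomial weight at most $2e^{-M/8}$.

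Since the $2n$-th binomial moment of $t$ is $O(M^n)$, we obtain

$$
\sum_mp_{Mm}\,\omega\,|e^{-\varphi}-1|^2\le\frac{C}{(M+\mu)^2}.
$$

The Cauchy-Schwarz inequality then yields

$$
\|(\mathbf B[h]-\mathbf B)\Phi\|^2\le C\sum_{m,m'}\frac{\langle\hat n_m\hat n_{m'}\rangle}{(m+m'+\mu)^2\,\omega},
$$

where $\omega$ is evaluated at $M=m+m'$. Let $m$ and $m'$ lie in rings $j$ and $j'$. Since $(m-m')^2\ge M(\sqrt m-\sqrt{m'})^2$, we have $\omega\ge c[1+(j-j')^2]$. Also $(M+\mu)^2\ge(\mu+j^2)(\mu+j'^2)$. The kernel $1/[1+(j-j')^2]$ is summable, so the right-hand side is at most $C\langle\hat G_\mu\rangle$. ∎

Taking $\mu=1$ and $h=f$ in these two lemmas gives

$$
c(1+\hat H)\le1+\hat H_\lambda\le C(1+\hat H).\tag{13}
$$

In the next two lemmas, $\mu$ is a fixed integer and $\hat\nu=\sum_{m<\mu}\hat n_m$. Constants may now depend on $\mu$.

**Lemma 3.** *A vector annihilated by $\hat A_M$ for all $M\le\mu^2$ has no component with $\nu>\mu$.*

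*Proof.* By Eq. (10), it suffices to treat $\hat B_M$. Let $X$ be such a vector, and let $Y$ be any occupation-number state. Without its Gaussian factors, $\langle Y|\hat\Psi(z_1)\cdots\hat\Psi(z_{\mu+1})|X\rangle$ is symmetric in the $z_i$. Each homogeneous part of degree at most $\mu^2$ vanishes at $z_1=z_2$. It is therefore divisible by $\prod_{i<j}(z_i-z_j)^2$, whose degree is $\mu(\mu+1)$, so it is zero. Hence every product of $\mu+1$ annihilators with $m<\mu$ kills $X$. ∎

**Lemma 4.** *Let $\Pi$ project on $\nu\le n$, for a fixed $n$. If $\|\Phi\|=1$ and $\|\mathbf A\Phi\|\le1$, then*

$$
\|\mathbf A\Pi\Phi\|\le\|\mathbf A\Phi\|+C\|(1-\Pi)\Phi\|^{1/2}.
$$

*Proof.* We have $\mathbf A\Pi\Phi=\Pi\mathbf A\Phi-\Pi\mathbf A\Phi'$, where $\Phi'$ is the part of $\Phi$ with $n<\nu\le n+2$. Only terms $\hat a_m\hat a_{m'}$ with $m<\mu$ contribute to $\Pi\mathbf A\Phi'$, and their coefficients decay exponentially in $m'$. With $\hat Y=\sum_{m'}\hat n_{m'}/(1+m')^2$, this gives

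$$
\|\Pi\mathbf A\Phi'\|^2\le C\langle\Phi'|\hat Y|\Phi'\rangle\le C\|\Phi'\|\,\|\hat Y\Phi\| .
$$

Finally $\hat Y^2\le C\hat G_1$, so $\|\hat Y\Phi\|\le C$ by Lemma 1. ∎

### Gap during flux insertion

**Proposition 1.** *There is $\gamma_1>0$ such that, for all $\lambda\in[0,\infty]$, every nonzero eigenvalue of $\hat H_\lambda$ in every sector is at least $\gamma_1$.*

*Proof.* We first deform only the outer orbitals. Let $h=f$ on $[\mu,\infty)$, continued to $[0,\mu]$ by its tangent line. By Lemmas 1 and 2,

$$
\|(\mathbf B[h]-\mathbf B)\Phi\|^2\le C\mu^{-1/2}\big(\|\Phi\|^2+\|\mathbf B\Phi\|^2\big),
$$

with $C$ independent of $\mu$. For $\Phi\perp\ker\mathbf B$, the static gap gives $\|\Phi\|^2\le\|\mathbf B\Phi\|^2/\gamma_0$. We fix the integer $\mu$, independently of $\lambda$, so large that $\|\mathbf B[h]\Phi\|\ge\|\mathbf B\Phi\|/2$ for these vectors.

By Eq. (10), the kernels of $\mathbf B[h]$ and $\mathbf B$ have the same dimension in each sector. The min-max principle therefore gives

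$$
\|\mathbf B[h]\Phi\|\ge\tfrac12\sqrt{\gamma_0}\;\mathrm{dist}(\Phi,\ker\mathbf B[h])\quad\text{for all }\Phi.\tag{14}
$$

We now restore the inner orbitals. The operator $\hat S=e^{\hat f-\hat h}$ involves only $m<\mu$, and $|f-h|\le C$. By Eq. (10), $\hat A_M$ equals $\hat S\hat B_M[h]\hat S^{-1}$ up to a factor between $c$ and $C$. Both $\hat S$ and $\hat S^{-1}$ are bounded by $C$ on the range of the projector $\Pi$ on $\nu\le\mu$.

Take a unit vector $\Phi\perp\ker\mathbf A$ with $\delta=\|\mathbf A\Phi\|\le1$. We must show that $\delta\ge c$. Let $\hat\nu'=\sum_{m\le\mu^2}\hat n_m$. Lemma 1 gives $\langle\hat\nu'^2\rangle\le C$, so the part of $\Phi$ with $\nu'>n_*$ has norm at most $C/n_*$.

The operator $\sum_{M\le\mu^2}\hat A_M^\dagger\hat A_M$ acts only on the orbitals $m\le\mu^2$ and conserves $\hat\nu'$. On $\nu'\le n_*$, it is a matrix whose size depends only on $\mu$ and $n_*$. There, Eq. (10) relates it to its value at $\lambda=0$ through diagonal factors that are bounded, with their inverses, uniformly in $\lambda$. Its nonzero eigenvalues are thus at least $C_{n_*}^{-2}$, for a constant $C_{n_*}$ that depends only on $\mu$ and $n_*$. By Lemma 3, its kernel lies in the range of $\Pi$. Consequently,

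$$
\|(1-\Pi)\Phi\|\le\xi,\qquad \xi=C/n_*+C_{n_*}\delta .
$$

Lemma 4 now gives $\|\mathbf B[h]\hat S^{-1}\Pi\Phi\|\le C(\delta+\sqrt\xi)$. By Eq. (14), the vector $\hat S^{-1}\Pi\Phi$ is within $C(\delta+\sqrt\xi)$ of some $X\in\ker\mathbf B[h]$. Then $\hat SX\in\ker\mathbf A$, and $\Pi X=X$ by Lemma 3. Therefore

$$
1=\mathrm{dist}(\Phi,\ker\mathbf A)\le\xi+C(\delta+\sqrt\xi).
$$

For large $n_*$ and then small $\delta$, the right-hand side is less than 1. Hence $\delta\ge c$, and $w_M\ge c$ completes the proof. ∎

### Gap during refilling

**Proposition 2.** *There is $v\in(0,1]$ with the following property. Let $q=1$ or $2$, and $\hat V_q=\sum_{m<q}\hat n_m$. If a normalized zero mode $X$ of $\hat H$ is orthogonal to all zero modes with $V_q=0$, then $\langle X|\hat V_q|X\rangle\ge v$.*

*Proof.* Let $\Pi$ project on $V_q=0$, so that $\|(1-\Pi)X\|^2\le\langle\hat V_q\rangle$. Lemma 4, with $\lambda=0$, $\mu=q$ and $n=0$, gives $\|\mathbf B\Pi X\|^2\le C\langle\hat V_q\rangle^{1/2}$. The vector $\Pi X$ is orthogonal to the kernel of $\hat H_\infty$. Proposition 1 then yields

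$$
\gamma_1(1-\langle\hat V_q\rangle)\le C\langle\hat V_q\rangle^{1/2},
$$

which bounds $\langle\hat V_q\rangle$ from below. ∎

Setting one coordinate to zero in $\psi_{N+1}$ gives $\hat a_0\psi_{N+1}=\sqrt\kappa\,\chi_N$, with $\kappa=\langle\hat n_0\rangle$. The state $\psi_{N+1}$ is the only zero mode in its sector, and $\kappa\neq0$. Proposition 2 with $q=1$ therefore gives the size-independent bound $\kappa\ge v$. Lemma 3 shows that $w=\langle\psi_{N+1}|\hat V_2|\psi_{N+1}\rangle$ lies in $[v,2]$.

The refilling conserves the total atom number $N+1$ and the angular momentum $L_{N+1}$. Let $P$ project on the zero modes of $\hat H$ in this sector. They are $\psi_{N+1}$ with the donor empty, and the $N$-atom zero modes with the donor full. Among the latter, only $\chi_N$ has $V_2=0$, and only $\chi_N$ is coupled to $\psi_{N+1}$.

Write $u=2(1-x)/v$ and $F=x(1-x)$. Then $P\hat WP$ is the direct sum of

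$$
\begin{pmatrix}1&F\sqrt\kappa\\F\sqrt\kappa&uw\end{pmatrix}
$$

and a remainder, which is at least $1+uv$ by Proposition 2. Its lowest eigenvalue $e_0$ is at most $\min(1,uw)$. We bound the two relevant spacings.

- If $uw\le1/2$, the remainder lies at least $1/2$ above $e_0$. Otherwise $u\ge1/4$, and it lies at least $v/4$ above $e_0$.
- The splitting of the $2\times2$ block is $[(uw-1)^2+4F^2\kappa]^{1/2}$. It is at least $1/2$ unless $1/2\le uw\le3/2$. In that case $v/8\le1-x\le3/4$, so $F\ge v/32$.

The second eigenvalue of $P\hat WP$ therefore obeys $e_1-e_0\ge v^{3/2}/16$.

It remains to include the states with nonzero interaction energy. Lemmas 3 and 1 give $\|\hat WP\|\le C$ and $\pm\hat W\le C(1+\hat H)$. For small $\eta$, the static gap and the Cauchy-Schwarz inequality then give

$$
\hat H_{\rm fill}\ge\eta P\hat WP-C\eta^2P+\tfrac14\gamma_0(1-P).
$$

The second eigenvalue of $\hat H_{\rm fill}$ is thus at least $\min(\eta e_1-C\eta^2,\gamma_0/4)$. The first is at most $\eta e_0\le\eta$. Fixing a small enough $\eta$ leaves a gap of at least $c$.

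At $x=0$, the state $\chi_N$ with a full donor is an exact eigenvector of energy $\eta e_0$, so it is the ground state. The same holds at $x=1$ for $\psi_{N+1}$ with an empty donor. Together with Proposition 1, this proves Theorem 1(i). ∎

### Adiabatic error

We use the superadiabatic iteration of Berry and of Joye and Pfister [13], checking that its constants do not depend on the system size. Each ramp defines a finite matrix $H(s)$. With $\Lambda=1+\hat H$ (or $\Lambda=1$ for the loading), it has three properties.

(a) It is analytic for $|\mathrm{Im}\,s|\le\pi/4$, and there $\|\Lambda^{-1/2}H(s)\Lambda^{-1/2}\|\le C$. For flux insertion, this follows from Eq. (11) and Lemmas 1 and 2, applied to $\sum_Mw_M(s)\hat A_M(\bar s)^\dagger\hat A_M(s)$.

(b) For real $s$, we have $H(s)+C\ge c\Lambda$, by Eq. (13) or by the bound on $\hat W$. The ground-state energy is bounded, and the gap is at least $c$.

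(c) For $\pm\mathrm{Re}\,s\ge0$, we have $\|H(s)-H(\pm\infty)\|\le CN_t^Ce^{-|\mathrm{Re}\,s|}$. Indeed, only $M\le N_t^2$ occurs, and the derivatives of the coefficients with respect to $\lambda^{\mp2}$ or $x$ are polynomially bounded in $M$.

Fix a real $s_0$. Let $\zeta$ run over a circle around the ground-state energy, with radius half the gap bound. By (b), $\|\Lambda^{1/2}[H(s_0)-\zeta]^{-1}\Lambda^{1/2}\|\le C$. By (a), Cauchy's estimate and a Neumann series, $[H(s)-\zeta]^{-1}$ is analytic and bounded by $C$ for $|s-s_0|\le a$. The radius $a$ is independent of $N_t$ and $s_0$.

Set $K_{-1}=0$. Define $P_j$ as the spectral projector of $H-iK_{j-1}/\tau$ inside the circle, and set $K_j=[P_j',P_j]$. For an integer $r$, let $\|\cdot\|_j$ be the supremum norm on the disk of radius $a(1/2-j/4r)$ around $s_0$, where $0\le j\le r$. Then $\|K_0\|_0\le C$.

As long as the $K_j$ remain bounded and $\tau\ge C$, the resolvent identity and Cauchy's estimate give

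$$
\|P_{j+1}-P_j\|_j\le\frac C\tau\|K_j-K_{j-1}\|_j,\qquad
\|K_{j+1}-K_j\|_{j+1}\le\frac{Cr}\tau\|K_j-K_{j-1}\|_j .
$$

Choose $r=\lfloor\tau/2C\rfloor$. By induction, $\|K_j\|_j\le2\|K_0\|_0$ and $\|K_r-K_{r-1}\|_r\le Ce^{-c\tau}$.

On the real axis, the $K_j$ are anti-Hermitian and do not depend on $s_0$. The Hamiltonian $H+i(K_r-K_{r-1})/\tau$ transports $P_r$ exactly, because $H-iK_{r-1}/\tau$ commutes with $P_r$ and $[K_r,P_r]=P_r'$. By Duhamel's formula, its propagator differs from the true one by at most $Cs_*e^{-c\tau}$.

At $s_0=\pm s_*$, property (c) bounds $\|K_0\|_0$ by $CN_t^Ce^{-s_*}$. The same bound then holds for $\|P_r-P_0(\pm\infty)\|$, and for the error made in the two end intervals. Up to a phase, each ramp therefore has a norm error of at most

$$
Cs_*e^{-c\tau}+CN_t^Ce^{-s_*}.
$$

By unitarity, the errors of the $3N_t$ ramps at most add. Their sum is below $\sqrt\epsilon$ for $\tau=s_*=C\ln(2N_t/\epsilon)$, and each ramp lasts $2s_*\tau+2$. This proves Theorem 1(ii). ∎

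### Finite Raman coupling

We now keep the whole two-component LLL. Let $\hat N_b$ count the atoms in the bright orbitals, which span the complement of the dark band. Suppose that the Raman and plug terms together are at least $\Delta_R\hat N_b$.

The contact energy is $\|\mathbf C\Phi\|^2$, where $\mathbf C$ collects the operators $\hat\Psi_\sigma(z)\hat\Psi_{\sigma'}(z)$. Split $\mathbf C=\mathbf C_0+\mathbf C_1+\mathbf C_2$ according to the number of bright atoms removed, so that $\mathbf C_0^\dagger\mathbf C_0=\hat H_\lambda$. Let $\Phi_j$ be the part of $\Phi$ with $N_b=j$.

The bright density $\hat\rho_b$ commutes with $\hat\rho$ and $\hat e$. It obeys $\hat\rho_b(z)\le\hat N_b$ and $\int\hat\rho_b=\hat N_b$. We have $\mathbf C_1^\dagger\mathbf C_1\le4\int\hat\rho\hat\rho_b$. Equation (12) gives $\hat\rho\le\alpha(2\hat e+1)+1/(4\alpha)$ for any $\alpha>0$. Choosing $\alpha=1/(32j)$, we find

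$$
\|\mathbf C_1\Phi_j\|\le\tfrac12\|\mathbf C_0\Phi_j\|+6j\|\Phi_j\|,\qquad\|\mathbf C_2\Phi_j\|\le j\|\Phi_j\|.\tag{15}
$$

Let $E$ be the total energy of a normalized $\Phi$, and put $x_j=\|\mathbf C_0\Phi_j\|$. The component of $\mathbf C\Phi$ with $j$ bright atoms is $\mathbf C_0\Phi_j+\mathbf C_1\Phi_{j+1}+\mathbf C_2\Phi_{j+2}$. Hence

$$
x_j\le\sqrt E+\tfrac12x_{j+1}+C(j+2)\sqrt{E/\Delta_R}.
$$

Iterating gives $x_0^2\le CE(1+1/\Delta_R)$. By Proposition 1, the squared distance of $\Phi$ from the zero modes is at most $x_0^2/\gamma_1+E/\Delta_R$. The gap is therefore at least $c\min(1,\Delta_R)$.

For the dynamics, take the one-body term equal to $\Delta_R\hat N_b$, with $\Delta_R\ge1$. Add the counterdiabatic coupling [14]

$$
i\sum_m\dot\theta_m\big(\hat a_{m+q,\downarrow}^\dagger\hat a_{m,\uparrow}-\mathrm{h.c.}\big),\qquad\tan\theta_m=\lambda\sqrt{k(m)} .
$$

In the moving dark and bright basis, the generator is then exactly $\mathbf C^\dagger\mathbf C+\Delta_R\hat N_b$.

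Truncate it to $N_b\le\Delta_R$. This preserves the ground state and cannot reduce the gap. On the truncated space $\hat N_b^2\le\Delta_R\hat N_b$, so Eq. (15) gives property (b) with $\Lambda=1+\hat H+\Delta_R\hat N_b$, where $\hat H$ acts on the dark modes. Since $\cos\theta_m$ and $\sin\theta_m$ are bounded in the complex strip, the same estimates with larger constants give (a). Property (c) holds as before.

Conjugation by $e^{\beta\hat N_b}$ multiplies each term by $e^{\beta n}$ with $|n|\le2$. For a small constant $\beta$, the iteration of the previous section therefore also gives $\|e^{\beta\hat N_b}P_re^{-\beta\hat N_b}\|\le C$, as in the Combes-Thomas argument [15]. The projector $P_r$ has rank one and is close to $P_0$, whose range has $N_b=0$. Thus $\|e^{\beta\hat N_b}P_r\|\le C$.

The terms omitted by the truncation have norm at most $CN_t^2$ and act only on $N_b>\Delta_R-2$. They add an error of at most $Cs_*\tau N_t^2e^{-\beta\Delta_R}$ per ramp. The choice $\Delta_R=C\ln(2N_t/\epsilon)$ therefore preserves Eq. (7). ∎

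### Gap of single-ramp protocols

To prove Theorem 2, stop the ramp when $\langle\hat N\rangle$ first reaches $N_t$. Let $\hat X=\hat a_l+\hat a_l^\dagger$, and let $\hat H_{\rm tot}$ denote the Hamiltonian (8). The $f$-sum rule in the ground state gives

$$
\gamma\,\mathrm{Var}\hat N\le\tfrac12\big\langle[\hat N,[\hat H_{\rm tot},\hat N]]\big\rangle=-\tfrac12F\langle\hat X\rangle\le F_*\sqrt{N_t}.
$$

Also $\mathrm{Var}\hat X\le4\langle\hat N\rangle+2\le6N_t$. First-order perturbation theory gives

$$
|d\langle\hat N\rangle|\le\frac2\gamma\sqrt{\mathrm{Var}\hat N}\,\Big(\sqrt{\mathrm{Var}\hat N}\,|d\Delta|+\sqrt{\mathrm{Var}\hat X}\,|dF|\Big).
$$

Integrating along the ramp, we obtain

$$
N_t\le\frac{2F_*\mathcal V_\Delta N_t^{1/2}}{\gamma^2}+\frac{2\sqrt{6F_*}\,\mathcal V_FN_t^{3/4}}{\gamma^{3/2}} .
$$

One of the two terms must be at least $N_t/2$, which is Eq. (9). ∎
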